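\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\CP{\mathbb{CP}}
\def\lra{\longrightarrow}
\def\qq{/\!/}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\title[$S\qq p^m$: a long way from Eilenberg--Mac Lane]
{$S\qq p^m$: one $E_\infty$ cell, a long way from Eilenberg--Mac Lane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use $E_\infty$ cell attachments and power operations
to study the commutative $S$-algebra $S\qq p^m$ in which $p^m$ has been
freely killed. For $m=1$ it is a wedge of Eilenberg--Mac Lane spectra, and
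for every $m$ it is acyclic for all Morava $K$-theories of finite height.
We show that for $m\geq2$ it does not lie in the thick ideal generated by
$H\Z$, and that it even detects an $H\Z$-acyclic spectrum. We also show that
the order of nilpotence of $v_n$ in its connective Morava $K$-theory is
asymptotic to $p^{(m-1)n}$. This gives the optimal growth rate in the
acyclicity theorem behind May's nilpotence conjecture.
\end{abstract}

\maketitle

\section*{Introduction}

It has been known since the work of Steinberger~\cite[chapter~III]{BMMS}
that torsion in the unit of an $E_\infty$ ring spectrum has drastic
consequences. If $p=0$ in $\pi_0E$, then $E$ is a wedge of suspensions
of $H\F_p$. By a theorem of Hopkins and Mahowald an $E_2$ structure is
already enough for this; see~\cite{MNN}. For higher powers of $p$ the basic
result is due to Mathew, Naumann and Noel~\cite{MNN}: if $p^m=0$ in
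$\pi_0E$, then $K(n)_*E=0$ for all $n<\infty$. The argument which proves
this also proves May's nilpotence conjecture.

There is a wide gap between these two conclusions. Call a spectrum
\emph{$H\Z$-nilpotent} if it lies in the thick ideal generated by $H\Z$,
that is, if it is a retract of a finite extension of generalised
Eilenberg--Mac Lane spectra. The question which concerns us is the following.
\begin{itemize}
\item
\emph{If a power of $p$ vanishes in an $E_\infty$ ring spectrum $E$, must
$E$ be $H\Z$-nilpotent?}
\end{itemize}
We learnt this way of asking the question from Mathew's survey of descent up
to nilpotence~\cite{Mathew}. A positive answer would extend Steinberger's
theorem to all prime powers, and would contain the acyclicity theorem in a
form which is uniform in $n$.

Later work has extended the acyclicity theorem in other directions.
Hahn~\cite{Hahn} showed that a $K(n)$-acyclic $H_\infty$ ring spectrum is
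$K(n+1)$-acyclic. Carmeli, Schlank and Yanovski~\cite{CSY} gave a proof of
May's conjecture based on ambidexterity. Burklund's multiplications on Moore
spectra~\cite{Burklund} show that no finite amount of commutativity suffices
for all $m$. The universal example for the question is the commutative
$S$-algebra $R_m=S\qq p^m$ obtained by attaching one $E_\infty$ cell to the
sphere; for $m=1$ it was studied by Szymik~\cite{Szymik}. As far as we know,
the question has been open for every $m\geq2$, and the rate at which the
acyclicity theorem takes effect has not been determined.

We answer the question negatively and find this rate. Let $e_m(n)$ be the
least $e$ such that $v_n^e=0$ in the connective Morava $K$-theory
$k(n)_*R_m$. For every prime $p$ we prove the following.
\begin{itemize}
\item
If $m\geq2$, then $R_m$ is not $H\Z$-nilpotent. In fact there is a spectrum
$X$ with $H\Z\wedge X\simeq*$ and $R_m\wedge X\not\simeq*$.
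\item
For all $m,n\geq1$, writing $q=p^n$, we have
\[
\frac{q^m-1}{q-1}\leq e_m(n)\leq\frac{q^m+p^{3(m-1)}q^{m-1}}{q-1}.
\]
Thus $e_m(n)\sim p^{(m-1)n}$ as $n\to\infty$. The upper bound holds in every
$H_\infty$ ring spectrum in which $p^m=0$.
\item
For every $m\geq1$, $R_{m+1}$ is not in the thick ideal generated by $R_m$.
\end{itemize}

Our setting of cell attachments follows Baker's $E_\infty$ version~\cite{Baker} of Priddy's
cellular construction of $BP$~\cite{Priddy}. Baker kills a class with an
$E_\infty$ cell, uses power operations to follow the consequences, and
controls the resulting algebra by a morphism to $MU_{(p)}$ followed by the
non-commutative projection to $BP$. Our argument has two loosely analogous
stages. In the first, a power operation applied to the attaching map $p^m$
produces a transfer, and we estimate the image of this transfer. In the
second, we map $R_m$ to a commutative $MU$-algebra $T_m$ and test $T_m$
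against quotients of $MU$ whose formal group laws are annihilated by $p^m$.
These quotients need not be commutative.

Two further borrowings should be acknowledged. The estimate in the first
stage uses Quillen's device of passing to a flag manifold~\cite{Quillen},
together with the Tate vanishing theorem of Greenlees and
Sadofsky~\cite{GS}. The algebra $T_m$ is built from a cannibalistic class,
made into an infinite loop map by the stable Adams conjecture. That theorem
was applied to Moore spectra by Bhattacharya and Kitchloo~\cite{BK}, and to
Adams operations on $MU_{(p)}$ in~\cite{BHLS}.

\section{$E_\infty$ cells and quotients of $MU$}\label{sec:Cells}

Fix a prime $p$. We use commutative $S$-algebras in the sense
of~\cite{EKMM}, and all smash products and pushouts are derived. Let
$\mathbb{P}$ be the free commutative $S$-algebra functor. For a commutative
$S$-algebra $E$ and $f\in\pi_jE$, write $E\qq f$ for the pushout of
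\[
\mathbb{P}D^{j+1}\longleftarrow\mathbb{P}S^j\xrightarrow{\;\tilde f\;}E.
\]
For $m\geq1$ set $R_m=S\qq p^m$. This is connective, and the definition gives
the following property at once.

\begin{lem}\label{lem:initial}
A commutative $S$-algebra $E$ receives a morphism from $R_m$ in the homotopy
category of commutative $S$-algebras if and only if $p^m=0$ in $\pi_0E$.
\end{lem}

Let $M$ be the $p$-completion of $MU$. We write
\[
M_*=\Z_p[v_n:n\geq1][x_i:i+1\text{ is not a power of }p],
\]
where the $v_n\in BP_*\subseteq M_*$ are the Araki generators and the $x_i$
generate the kernel of Quillen's projection. We use two standard
facts~\cite{Ravenel}. The integral Hurewicz image of $v_n$ is divisible
by $p$. Modulo $p$ and the $x_i$, the $p$-series of the formal group law $F$
of $M$ is
\begin{equation}\label{eq:pseries}
[p](x)={\sum_{n\geq1}}^{F}\,v_nx^{p^n}.
\end{equation}

For any sequence $a_0,a_1,\ldots$ of homogeneous elements of $M_*$, put
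\[
M/(a_0,a_1,\ldots)=\hocolim_j\,M/a_0\wedge_M\cdots\wedge_MM/a_j.
\]
If the sequence is regular and generates the ideal $I$, we denote this module
by $M/I$. In that case it has homotopy $M_*/I$, and it admits an associative
unital product over $M$~\cite{Strickland}.

\begin{lem}\label{lem:split}
Let $I\subseteq M_*$ be generated by a regular sequence, and let $Q=M/I$.
\\
\emph{(a)} Every homogeneous element of $I$ acts on $Q$ by a null map of
$M$-modules.
\\
\emph{(b)} If $a_0,a_1,\ldots$ is any sequence of homogeneous elements of $I$,
then
\[
Q\lra Q\wedge_MM/(a_0,a_1,\ldots)
\]
is injective on homotopy groups.
\end{lem}
\begin{proof}
(a) Let $y$ be a member of the regular sequence. Multiplication by $y$ on
$M/y$ vanishes on the bottom cell, so it factors through an element of
$\pi_{2|y|+1}(M/y)=0$. Since $M/y$ is a smash factor of $Q$, the element $y$
acts trivially on $Q$. These elements generate $I$.

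(b) By (a), $a_j$ acts trivially on $Q\wedge_MB$ for every $M$-module $B$.
Therefore $Q\wedge_MB\to Q\wedge_MB\wedge_MM/a_j$ is split injective. Apply
this for each $j$ in turn and pass to the colimit.
\end{proof}

Connective Morava $K$-theory $k(n)$ is the quotient of $M$ by $p$, all the
$x_i$, and the $v_j$ with $j\neq n$. Inverting $v_n$ gives $K(n)$. Whenever
$n\geq1$ is given we write $q=p^n$. By~\eqref{eq:pseries}, over
$k(n)_*=\F_p[v_n]$ we have
\begin{equation}\label{eq:pjseries}
[p^j](x)=v_n^{1+q+\cdots+q^{j-1}}x^{q^j}.
\end{equation}

The free algebras used to attach $E_\infty$ cells have complicated
$M$-homology. Coning off an algebra with polynomial homotopy is much easier
to describe.

\begin{prop}\label{prop:cone}
Let $A$ be a commutative $M$-algebra with $A_*=M_*[z_0,z_1,\ldots]$, where the
$z_i$ have even degree. Let $\varepsilon,\varphi\colon A\to M$ be morphisms of
commutative $M$-algebras with $\varepsilon(z_i)=0$ for all $i$. Then their
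pushout $M_\varphi\wedge_AM_\varepsilon$ is equivalent, as an $M$-module
under $M$, to $M/(\varphi(z_0),\varphi(z_1),\ldots)$.
\end{prop}
\begin{proof}
The unit $A\to M_\varepsilon$ extends over each $A$-module $A/z_i$.
Multiplying these extensions in the $A$-algebra $M_\varepsilon$ gives a map
\[
\hocolim_j\,A/z_0\wedge_A\cdots\wedge_AA/z_j\lra M_\varepsilon.
\]
It is an equivalence, because the $z_i$ form a regular sequence generating the
kernel of $\varepsilon_*$. Now apply $M_\varphi\wedge_A(-)$.
\end{proof}

\section{Power operations on torsion classes}\label{sec:PowOps}

Let $N=p^m$ and let $G$ be a Sylow $p$-subgroup of $\Sigma_N$. Write
\[
\tau\colon\Sigma^\infty BG_+\lra S
\]
for the transfer of the covering $EG\to BG$. The facts about transfers which
we need are collected in Appendix~\ref{App:Transfers}.

\begin{lem}\label{lem:Burnside}
Let $Z$ be the set of functions $\{1,\ldots,N\}\to\Z/N$, with $G$ acting on
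the source. Then $Z$ is a disjoint union of $u$ free orbits and $p$ copies of
a finite $G$-set $Z'$, where $u$ is prime to $p$.
\end{lem}
\begin{proof}
For a function $\nu$ on $\Z/N$ with non-negative integer values summing to
$N$, let $Z_\nu\subseteq Z$ consist of the functions whose fibre over each
$a$ has $\nu(a)$ elements. These $G$-sets partition $Z$. The group $\Z/N$
acts on the set of all $\nu$ by translation, and functions in the same orbit
give isomorphic $G$-sets. Every orbit has size divisible by $p$, except that
of the constant function $\nu=1$. The corresponding $Z_\nu$ is the set of
bijections, which consists of $u=N!/|G|$ free orbits.
\end{proof}

\begin{thm}\label{thm:PowOps}
Let $E$ be an $H_\infty$ ring spectrum, and let $w\in\pi_{2j}E$ satisfy
$p^mw=0$. If $y$ lies in the image of $\tau_*\colon k(n)_*BG\to k(n)_*$, then
\[
y\,w^{p^m}=0\quad\text{in }k(n)_*E.
\]
\end{thm}
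\begin{proof}
Let $D_GB=(B^{\wedge N})_{hG}$ be the extended power, and let
$i\colon S^{2jN}\to D_GS^{2j}$ be the inclusion of the bottom cell. The power
operation
\[
P(w)\colon D_GS^{2j}\xrightarrow{\;D_Gw\;}D_GE\lra E
\]
satisfies $P(w)\circ i=w^N$. Since $Nw=0$, we also have
$P(w)\circ D_G(N)=0$, where $N$ denotes the degree $N$ self-map of $S^{2j}$.

By~\eqref{eq:extpower} and Lemma~\ref{lem:Burnside},
\[
D_G(N)=[Z]=u\,(i\circ\tr)+p\,[Z'],
\]
where $\tr\colon D_GS^{2j}\to S^{2jN}$ is the transfer. In $k(n)$-homology $p$
acts as zero and $u$ is invertible. Hence $w^N\circ\tr$ induces zero in
$k(n)$-homology. Under the Thom isomorphism $\tr_*$ is identified with
$\tau_*$, and the result follows.
\end{proof}

\section{Outline of the argument}\label{sec:Outline}

Recall that $e_m(n)$ is the least $e$ for which $v_n^e$ annihilates the unit
of $k(n)_*R_m$. By Lemma~\ref{lem:initial}, it is also the least exponent
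which works in all commutative $S$-algebras with $p^m=0$. Our quantitative
result is as follows.

\begin{thm}\label{thm:main}
For all $m,n\geq1$,
\[
\frac{q^m-1}{q-1}\leq e_m(n)\leq\frac{q^m+p^{3(m-1)}q^{m-1}}{q-1}.
\]
In particular, for fixed $p$ and $m$ we have $e_m(n)=q^{m-1}+O(q^{m-2})$.
\end{thm}

By~\eqref{eq:pjseries}, the lower bound is the exponent of $v_n$ in the
$p^m$-series. To prove it we construct in Section~\ref{sec:Tm} a commutative
$M$-algebra $T_m$ under $R_m$, whose underlying module is obtained from $M$
by coning off elements of the ideal generated by the coefficients of
$[p^m](x)$. We draw the conclusion in Section~\ref{sec:Quotients}.

For the upper bound, Theorem~\ref{thm:PowOps} reduces us to finding a small
power of $v_n$ in the image of $\tau_*$. In Section~\ref{sec:Killing} we do so
by showing that $K(n)_*BG$ is carried by a manifold of dimension about $2q^m$.

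\section{Construction of the $T_m$}\label{sec:Tm}

Let $ku$ be connective complex $K$-theory and $bu$ its $1$-connected cover.
For a prime $\ell\neq p$, the stable operation $\psi^\ell-1$ gives a map
$ku\to bu^\wedge_p$. We use the language of units and orientations
of~\cite{ABGHR}, and the following theorem.

\begin{thm}[Stable Adams conjecture~\cite{BK}]\label{thm:Adams}
For primes $\ell\neq p$, the composite map of spectra
\[
ku\xrightarrow{\;\psi^\ell-1\;}bu^\wedge_p
\xrightarrow{\;J\;}bgl_1S^\wedge_p
\]
is null homotopic.
\end{thm}

Equivalently, $J\psi^\ell$ and $J$ agree as maps from $ku$ to the Picard
spectrum of $S^\wedge_p$. The homotopy is not required to preserve
orientations of the fibres. This is the corrected form, given in~\cite{BK},
of a theorem of Friedlander~\cite{Friedlander}.

By Dirichlet's theorem we may choose a prime $\ell$ such that $p^m$ is the
exact power of $p$ dividing $\ell-1$. Let $L$ be the universal line bundle
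over $\CP^\infty$, with Euler class $x\in M^2(\CP^\infty)$.

\begin{prop}\label{prop:cannibal}
There is a map of spectra $\varphi\colon ku\to gl_1M$ such that
\[
\varphi(L)=\left(\frac{[\ell](x)}{x}\right)^{p-1}
\in M^0(\CP^\infty)^\times.
\]
\end{prop}
\begin{proof}
The $E_\infty$ orientation $MU\to M$ is a null homotopy of the
$J$-homomorphism $bu\to bsl_1M$. Since the target is $p$-complete, it extends
over $bu^\wedge_p$. The composite
\[
ku\xrightarrow{\;\psi^\ell-1\;}bu^\wedge_p\lra bgl_1M
\]
therefore has two null homotopies, one from the orientation and one from
Theorem~\ref{thm:Adams}. Their difference is a map $\rho\colon ku\to gl_1M$.

We first compute $\rho(L)$ up to a constant. Over $\CP^\infty$, the null
homotopy of Theorem~\ref{thm:Adams} is a stable equivalence $h$ between the
$p$-completed sphere bundles $S^L$ and $S^{L^{\otimes\ell}}$. Choosing the
sign of $\rho$ appropriately, the Thom classes satisfy
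$h^*U_{L^{\otimes\ell}}=\rho(L)U_L$. The fibrewise $\ell$-th power map $h_0$
is another such equivalence. Restriction to the zero section shows that
\[
h_0^*U_{L^{\otimes\ell}}=\frac{[\ell](x)}{x}\,U_L.
\]
The equivalences $h$ and $h_0$ differ by a unit of
$(S^\wedge_p)^0(\CP^\infty)$. For each finite $t$, the reduced part of
$(S^\wedge_p)^0(\CP^t)$ is finite and $M^0(\CP^t)$ is torsion-free. So the
image of this unit in $M^0(\CP^\infty)$ is a constant $c\in\Z_p^\times$, and
\[
\rho(L)=c\,\frac{[\ell](x)}{x},\qquad\rho(1)=c\ell.
\]

Next we determine $c$ with a power operation. As $\rho$ is an infinite loop
map, the operation $P\colon M^0\to M^0(BC_p)$ satisfies
\begin{equation}\label{eq:norm}
P(\rho(1))=\rho(\C[C_p])=\prod_{i=0}^{p-1}\rho(L^{\otimes i}),
\end{equation}
where $L$ now denotes a faithful character of $C_p$. Apply the ring
homomorphism
\[
M^0(BC_p)\lra(KU^\wedge_p)^0(BC_p)\lra\Z_p[\zeta]
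\]
given by the Todd genus followed by evaluation of characters at a generator.
Here $\zeta$ is a primitive $p$-th root of unity. This homomorphism kills the
image of the transfer, so its composite with $P$ is a ring homomorphism
$\Z_p\to\Z_p[\zeta]$, necessarily the inclusion. Thus the left side
of~\eqref{eq:norm} maps to $c\ell$. The $i$-th factor on the right maps to
\[
c\,(1+\zeta^i+\cdots+\zeta^{i(\ell-1)}).
\]
This is $c\ell$ for $i=0$, and it is $c$ for $i\neq0$ because
$\ell\equiv1\pmod p$. Hence $c\ell=c^p\ell$, and $c^{p-1}=1$. The map
$\varphi=(p-1)\rho$ has the required property.
\end{proof}

Now let
\[
A=M\wedge\Bigl(\coprod_{t\geq0}BU(t)\Bigr)_+,
\]
with the commutative $M$-algebra structure given by Whitney sum. Then
$A_*=M_*[\beta_0,\beta_1,\ldots]$, where $\beta_i\in M_{2i}(BU(1))$ is dual
to $x^i$. The $E_\infty$ map $\coprod_tBU(t)\to\Omega^\infty ku$, followed
by $\varphi$ or by the trivial map to $GL_1M$, gives two morphisms of
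commutative $M$-algebras
\[
\varphi,\varepsilon\colon A\lra M.
\]
We define $T_m=M_\varphi\wedge_AM_\varepsilon$. Let
$\mathfrak a_m\subseteq M_*$ be the ideal generated by the coefficients of
$[p^m](x)$.

\begin{thm}\label{thm:Tm}
There is a morphism of commutative $S$-algebras $R_m\to T_m$. As an
$M$-module under $M$,
\[
T_m\simeq M/(a_0,a_1,\ldots)
\]
for certain elements $a_i\in\mathfrak a_m$.
\end{thm}
\begin{proof}
Put $z_0=\beta_0-1$ and $z_i=\beta_i$ for $i\geq1$, so that
$\varepsilon(z_i)=0$. Proposition~\ref{prop:cone} gives the stated
equivalence with $a_i=\varphi(z_i)$. By Proposition~\ref{prop:cannibal},
\[
\sum_{i\geq0}a_ix^i=\left(\frac{[\ell](x)}{x}\right)^{p-1}-1.
\]
Since $[\ell](x)=x+_F[\ell-1](x)$, the series $[\ell](x)-x$ is a multiple of
$[\ell-1](x)$, and hence of $[p^m](x)$. So all the $a_i$ lie in
$\mathfrak a_m$. Finally, $a_0=\ell^{p-1}-1$ is $p^m$ times a unit of $\Z_p$.
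Therefore $p^m=0$ in $\pi_0T_m$, and Lemma~\ref{lem:initial} applies.
\end{proof}

\section{Killing the $v_n$}\label{sec:Killing}

We return to the Sylow subgroup $G$ of $\Sigma_{p^m}$. Put
\[
d=p^{m-1},\qquad b=\frac{d(d-1)}{2},\qquad s=(b+1)q^{m-1}.
\]
We have $G=C_p\wr G'$ for a Sylow $p$-subgroup $G'$ of $\Sigma_d$. So $G$ acts
faithfully and unitarily on $V=\C^d$ by monomial matrices whose non-zero
entries are $p$-th roots of unity.

\begin{lem}\label{lem:eigen}
For each $g\in G$, the element $g^d$ acts on $V$ as a scalar $p$-th root of
unity. If $g^d\neq1$, then $g$ has $d$ distinct eigenvalues.
\end{lem}
\begin{proof}
Consider a cycle of length $t$ in the permutation underlying $g$. On the span
of the corresponding basis vectors, $g^t$ is a scalar $\omega$ with
$\omega^p=1$, and the eigenvalues of $g$ are the $t$ distinct $t$-th roots
of $\omega$. If the permutation is a $d$-cycle, both claims follow. Otherwise
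all cycle lengths are powers of $p$ dividing $d/p$, so $g^d=1$.
\end{proof}

Let $W$ be the manifold of complete flags in $V$, of real dimension $2b$. Let
$L_1,\ldots,L_d$ be its tautological $G$-equivariant line bundles, and put
$\Lambda_i=L_i\otimes L_1^{-1}$ for $2\leq i\leq d$. For an equivariant line
bundle $\Lambda$, write $c(\Lambda)\in K(n)^2(W_{hG})$ for its Euler class.

\begin{lem}\label{lem:Euler}
In $K(n)^*(W_{hG})$ we have $c(\Lambda_i)^s=0$ for $2\leq i\leq d$, and
$c(L_1)^{q^m+s}=0$.
\end{lem}
\begin{proof}
Let $U\subseteq W$ be a compact invariant submanifold, possibly with boundary.
Suppose that every isotropy group in $U$ acts trivially on the corresponding
fibre of $\Lambda^{\otimes d}$. Then $\Lambda^{\otimes d}|_U$ is pulled back
from $U/G$. This is a finite complex of dimension at most $2b$, so line
bundles on it are pulled back from $\CP^b$. Hence
$c(\Lambda^{\otimes d})^{b+1}$ vanishes on $U_{hG}$.
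By~\eqref{eq:pjseries}, $c(\Lambda^{\otimes d})$ is a unit multiple of
$c(\Lambda)^{q^{m-1}}$. We conclude that $c(\Lambda)^s$ vanishes on $U_{hG}$.

If $g$ fixes a flag, then the scalar $g^d$ acts trivially on the fibre of
$\Lambda_i$ there. So $g$ acts trivially on the fibre of
$\Lambda_i^{\otimes d}$. Taking $U=W$ proves the first assertion.

For the second, let $W_0$ be the set of flags fixed by some $g$ with
$g^d\neq1$. This is a finite $G$-set by Lemma~\ref{lem:eigen}. Let $D$ be a
closed invariant tubular neighbourhood of $W_0$, and let $U$ be the closure
of its complement. All isotropy groups in $U$ have exponent dividing $d$, so
$c(L_1)^s$ vanishes on $U_{hG}$. As $G$ has exponent dividing $p^m$, the
bundle $L_1^{\otimes p^m}$ is equivariantly trivial over $W_0$, and hence
over $D$. By~\eqref{eq:pjseries}, $c(L_1)^{q^m}$ vanishes on $D_{hG}$. The
product of these two classes therefore vanishes on
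$W_{hG}=U_{hG}\cup D_{hG}$.
\end{proof}

\begin{prop}\label{prop:manifold}
There is a closed manifold $Y$ with a free $G$-action such that
\[
\dim Y\leq2\bigl(q^m+d^3q^{m-1}\bigr)
\]
and $K(n)_*(Y/G)\to K(n)_*BG$ is surjective.
\end{prop}
\begin{proof}
Let $Y$ be the fibre product over $W$ of the unit sphere bundles of
\[
L_1^{\oplus(q^m+s)},\quad\Lambda_2^{\oplus s},\quad\ldots,\quad
\Lambda_d^{\oplus s}.
\]
An element fixing a point of $Y$ fixes a flag, and acts trivially on the
fibres of $L_1$ and of all the $\Lambda_i$ there. So it acts trivially on $V$
and is the identity. Thus the action is free. The dimension is
\[
2b+2(q^m+s)-1+(d-1)(2s-1)\leq2(q^m+ds+b),
\]
and
\[
ds+b\leq\bigl(d(b+1)+b\bigr)q^{m-1}
=\frac{d^3+d}{2}\,q^{m-1}\leq d^3q^{m-1}.
\]

The map $W_{hG}\to BG$ is a flag bundle, so it is injective in
$K(n)$-cohomology. The map $Y/G\simeq Y_{hG}\to W_{hG}$ is an iterated sphere
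bundle whose Euler classes vanish by Lemma~\ref{lem:Euler}. By the Gysin
sequence it too is injective in $K(n)$-cohomology. Since $K(n)_*$ is a graded
field, the composite is surjective in $K(n)$-homology.
\end{proof}

\begin{thm}\label{thm:upper}
Let $E$ be an $H_\infty$ ring spectrum, and let $w\in\pi_{2j}E$ satisfy
$p^mw=0$. For each $n\geq1$ there is an integer
\[
e\leq\frac{q^m+p^{3(m-1)}q^{m-1}}{q-1}
\]
such that $v_n^e\,w^{p^m}=0$ in $k(n)_*E$.
\end{thm}
\begin{proof}
Greenlees and Sadofsky~\cite{GS} proved that the Tate spectrum $K(n)^{tG}$ is
contractible for every finite group $G$. In other words, the norm
\[
K(n)\wedge BG_+\lra F(BG_+,K(n))
\]
is an equivalence. Its composite with restriction to the base point is
$K(n)\wedge\tau$, and this restriction is split surjective. So
$\tau_*\colon K(n)_*BG\to K(n)_*$ is surjective. By
Proposition~\ref{prop:manifold}, the composite
\[
k(n)_*(Y/G)\lra k(n)_*BG\xrightarrow{\;\tau_*\;}k(n)_*
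\]
is surjective after inverting $v_n$. In particular it is non-zero.

The module $k(n)_*(Y/G)$ is bounded below, and its quotient by $v_n$ embeds in
$H_*(Y/G;\F_p)$. It is therefore generated in degrees at most $\dim Y$. Some
homogeneous generator maps to a unit multiple of a power $v_n^e$, and then
$2e(q-1)\leq\dim Y$. Now apply Theorem~\ref{thm:PowOps} with $y=v_n^e$.
\end{proof}

Taking $E=R_m$ and $w=1$ gives the upper bound in Theorem~\ref{thm:main}.

\section{The maps to quotients of $MU$}\label{sec:Quotients}

We now show that the $E_\infty$ cell kills nothing in a regular quotient of
$M$ whose formal group law is annihilated by $p^m$.

\begin{thm}\label{thm:survive}
Let $I\subseteq M_*$ be generated by a regular sequence, and let $Q=M/I$. If
$[p^m](x)=0$ over $M_*/I$, then the unit map $Q_*\to Q_*R_m$ is injective.
\end{thm}
\begin{proof}
The hypothesis says that $\mathfrak a_m\subseteq I$. By Theorem~\ref{thm:Tm}
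and Lemma~\ref{lem:split}(b), the composite
\[
Q\lra Q\wedge R_m\lra Q\wedge T_m\lra Q\wedge_MT_m
\]
is injective on homotopy groups.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $e=(q^m-1)/(q-1)$ and $Q=k(n)/v_n^e$. By~\eqref{eq:pjseries},
Theorem~\ref{thm:survive} applies to $Q$. So $v_n^{e-1}$ is non-zero in
$Q_*R_m$, and hence in $k(n)_*R_m$.
\end{proof}

A different quotient keeps all the $v_n$ alive together.

\begin{cor}\label{cor:products}
Let $m\geq2$, and let $Q$ be the quotient of $M$ by $p$, all the $x_i$, and
the $v_n^p$ for $n\geq1$. Then $v_1v_2\cdots v_n\neq0$ in $Q_*R_m$ for
every $n$.
\end{cor}
\begin{proof}
The product is non-zero in $Q_*=\F_p[v_1,v_2,\ldots]/(v_1^p,v_2^p,\ldots)$,
so it suffices to show that $[p^2](x)=0$ over this ring. All coefficients of
$y=[p](x)$ have positive degree, and every element of positive degree has
zero $p$-th power. So $y^p=0$. By~\eqref{eq:pseries}, $[p](y)$ is a multiple
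of $y^p$.
\end{proof}

\section{Relationship to $H\Z$}\label{sec:HZ}

Let $B$ be a ring spectrum. Say that a spectrum has \emph{$B$-length at
most $\lambda$} if it is a retract of a spectrum with a finite filtration
having $\lambda$ quotients, each of the form $B\wedge C$ for some spectrum
$C$. The spectra of finite $B$-length form the thick ideal generated by $B$,
and they are called \emph{$B$-nilpotent}; see~\cite{Mathew}.

\begin{lem}\label{lem:length}
If $v_n^e=0$ in $k(n)_*B$ and $E$ has $B$-length at most $\lambda$, then
$v_n^{\lambda e}$ annihilates $k(n)_*E$. For $B=H\Z$ we may take $e=1$.
\end{lem}
\begin{proof}
Each $k(n)_*(B\wedge C)$ is a module over $k(n)_*B$, so it is annihilated by
$v_n^e$. Exponents add in extensions and pass to retracts. The last statement
holds because the integral Hurewicz image of $v_n$ is divisible by $p$.
\end{proof}

\begin{thm}\label{thm:answer}
Let $p$ be any prime.
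\\
\emph{(a)} For $m\geq2$, the commutative $S$-algebra $R_m$ is not
$H\Z$-nilpotent.
\\
\emph{(b)} There is a spectrum $X$ such that $H\Z\wedge X\simeq*$ but
$R_m\wedge X\not\simeq*$ for all $m\geq2$.
\\
\emph{(c)} For $m\geq1$, $R_{m+1}$ is not $R_m$-nilpotent.
\\
\emph{(d)} For $m\geq1$ and $t\geq2p^m$, the Postnikov section
$\tau_{\leq t}R_m$ has $H\Z$-length at least $p^{1-m}(t/2)^{1-1/m}$.
\end{thm}
\begin{proof}
(a) If $R_m$ had $H\Z$-length $\lambda$, then Lemma~\ref{lem:length} would
give $e_m(n)\leq\lambda$ for all $n$. But $e_m(n)\geq p^{(m-1)n}$ by
Theorem~\ref{thm:main}.

(b) Take $Q$ as in Corollary~\ref{cor:products}, and let
\[
X=\hocolim\Bigl(Q\xrightarrow{\;v_1\;}\Sigma^{-|v_1|}Q
\xrightarrow{\;v_2\;}\Sigma^{-|v_1|-|v_2|}Q
\xrightarrow{\;v_3\;}\cdots\Bigr).
\]
Each $v_n$ acts on $H_*(Q;\Z)$ through its Hurewicz image. This is a multiple
of $p$, so it acts as zero by Lemma~\ref{lem:split}(a). Thus
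$H\Z\wedge X\simeq*$. By Corollary~\ref{cor:products}, the unit in $Q_*R_m$
has non-zero image at every stage of the telescope. So it is non-zero in
$\pi_*(X\wedge R_m)$.

(c) If $R_{m+1}$ had $R_m$-length $\lambda$, then
$e_{m+1}(n)\leq\lambda e_m(n)$ for all $n$. By Theorem~\ref{thm:main}, the
ratio $e_{m+1}(n)/e_m(n)$ is asymptotic to $p^n$.

(d) Let $n\geq1$ be maximal with $2q^m\leq t$, and put $e=(q^m-1)/(q-1)$. The
class $v_n^{e-1}\in k(n)_*R_m$ is non-zero and has degree $2(q^m-q)\leq t$. In
this degree $k(n)_*R_m\cong k(n)_*(\tau_{\leq t}R_m)$. By
Lemma~\ref{lem:length} the $H\Z$-length is at least $e\geq q^{m-1}$.
Maximality of $n$ gives $q>p^{-1}(t/2)^{1/m}$, and the claim follows.
\end{proof}

\begin{rem}
Since $R_2\qq p\simeq R_2\wedge R_1$ and $R_1$ is a wedge of suspensions of
$H\F_p$, base change along $R_2\to R_2\qq p$ annihilates the non-zero module
$R_2\wedge X$. So attaching an $E_\infty$ cell along an element of square zero
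need not be conservative on modules.
\end{rem}

\begin{rem}
The proof of Theorem~\ref{thm:survive} also shows that $v_n^{p^n}\neq0$ in
$\pi_*T_2$ for all $n$. Since $p^2=0$ in $T_2$, each $v_n^2$ has zero integral
Hurewicz image there. May's nilpotence theorem says that such elements are
nilpotent. We see that their orders of nilpotence can be unbounded within a
single connective commutative $MU$-algebra of characteristic $p^2$.
\end{rem}

Theorem~\ref{thm:main} determines only the leading term of $e_m(n)$, and we
do not know its exact value for $m\geq2$. We have not proved an upper bound
matching Theorem~\ref{thm:answer}(d). Nor do we know whether the Bousfield
classes of $R_2,R_3,\ldots$ are distinct, although their thick ideals are.

\appendix
\section{Transfers and finite $G$-sets}\label{App:Transfers}

We recall the standard facts about transfers used in
Sections~\ref{sec:PowOps} and~\ref{sec:Killing}; see~\cite{BMMS} for extended
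powers.

\subsection*{The action of finite $G$-sets}

Let $G$ be a finite group, $B$ a spectrum with a $G$-action, and $Z$ a finite
$G$-set. The diagonal and fold maps give an equivariant composite
\[
B\lra F(Z_+,B)\simeq Z_+\wedge B\lra B.
\]
We write $[Z]$ for the induced self-map of $B_{hG}$. It depends only on the
isomorphism class of $Z$, and it is additive under disjoint union. For $Z=G$
it is the composite
\[
B_{hG}\xrightarrow{\;\tr\;}B\xrightarrow{\;i\;}B_{hG},
\]
where $\tr$ is the transfer and $i$ is the projection. The transfer also
factors as the norm $B_{hG}\to B^{hG}$ followed by the inclusion
$B^{hG}\to B$.

\subsection*{Extended powers}

Let $G\subseteq\Sigma_N$ and $B=C^{\wedge N}$. Multiplication by a positive
integer $t$ on $C$ is the diagonal into a wedge of $t$ copies of $C$, followed
by the fold. The $N$-th smash power of this wedge is $Z_+\wedge B$, where $Z$
is the $G$-set of functions $\{1,\ldots,N\}\to\{1,\ldots,t\}$. The smash
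powers of the diagonal and the fold are the diagonal and the fold for $Z$.
Therefore
\begin{equation}\label{eq:extpower}
D_G(t)=[Z]\colon D_GC\lra D_GC.
\end{equation}

If $C=S^{2j}$, then $B$ is the sphere of $j$ times the complex permutation
representation. Its Thom class is an equivalence of $M$-modules with
$G$-action between $M\wedge B$ and $M\wedge S^{2jN}$, where the latter has the
trivial action. Transfers are natural for such equivalences. So in the
homology theory given by any $M$-module, $\tr\colon D_GS^{2j}\to S^{2jN}$ is
identified with the $2jN$-fold suspension of $\tau$.

\end{document}
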